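\documentclass{amsart}
\usepackage{amssymb, amsmath, enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\spn}{\operatorname{spn}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\D}{{\Delta}}
\newcommand{\ep}{\varepsilon}
\newcommand{\br}{{\mathbf r}}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}

\begin{document}
\title{Spinor regular ternary triangular and polygonal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_x=x(x+1)/2$. A ternary triangular form $aT_x+bT_y+cT_z$ is called spinor regular if it represents every nonnegative integer that is represented by its spinor genus. Kim and Oh showed that exactly 49 primitive ternary triangular forms are regular. We prove that exactly 53 are spinor regular, and we find all exceptions of the four additional forms. We also show that the $\z$-coset attached to a primitive ternary $m$-gonal form can be spinor regular only if $m\le 8$, and that exactly 16 of these cosets are spinor regular but not regular.
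\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a positive definite integral ternary quadratic form. It is called {\it regular} if it represents every positive integer that it represents over $\z_p$ for all primes $p$. The genus of $f$ splits into spinor genera, and quadratic reciprocity may prevent a whole spinor genus from representing such an integer. The form $f$ is called {\it spinor regular} if it has no other exceptions, that is, if it represents every integer represented by its spinor genus. By Colliot-Th\'el\`ene and Xu \cite{CX}, this means that all its exceptions come from the Brauer--Manin obstruction.

The diagonal regular ternary forms were listed by Jones and Pall \cite{JP}, and the 913 candidates in general by Jagy, Kaplansky and Schiemann \cite{JKS}. Benham, Earnest, Hsia and Hung \cite{BEHH} proved that there are only finitely many classes of primitive spinor regular ternary forms. Chan and Earnest \cite{CE} bounded their discriminants, and Earnest and Haensch \cite{EH} proved that Jagy's list of 29 spinor regular forms that are not regular is complete.

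We consider the same question for polygonal numbers. For $m\ge3$ and positive integers $a,b,c$, let
$$
P_m(x)=\frac{(m-2)x^2-(m-4)x}2,\qquad \D_m(a,b,c)=aP_m(x)+bP_m(y)+cP_m(z),
$$
where the variables range over $\z$. We always assume that $\gcd(a,b,c)=1$, and we disregard the order of the coefficients. The forms $\D(a,b,c)=\D_3(a,b,c)$ are the {\it ternary triangular forms}. Completing squares turns $\D_m(a,b,c)$ into a coset $X_m(a,b,c)$ of a $\z$-lattice, which has a spinor genus. Precise definitions are given in Section 2.

Chan and Oh \cite{CO} proved the finiteness of regular ternary triangular forms, and Kim and Oh \cite{KO} proved that there are exactly 49 of them. Chan and Ricci \cite{CR} obtained finiteness for each fixed $m$. He and Kane \cite{HK} showed that no regular ternary $m$-gonal form exists for large $m$, and Kim \cite{K} gave the explicit bound $m\le712$. Spinor genera of cosets have been studied by Teterin \cite{T}, Haensch and Kane \cite{HaK} and Singhal \cite{Si}, among others.

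In this article, we extend the theorem of Kim and Oh to spinor regular forms. We prove in Theorem \ref{main1} that {\it there are exactly $53$ spinor regular ternary triangular forms}, namely the 49 regular forms and
$$
\D(1,1,8),\qquad \D(1,4,4),\qquad \D(1,3,36),\qquad \D(3,4,9).
$$
We then treat all $m$ at once. We prove in Theorem \ref{main2} that {\it the coset $X_m(a,b,c)$ is never spinor regular for $m\ge9$, and that exactly $16$ of these cosets are spinor regular but not regular}. Three of them are the known diagonal quadratic forms with $m=4$, and eight come from the four forms above with $m=3,6$. The other five are
\begin{equation}\label{five}
X_5(1,4,4),\ \ X_5(1,7,49),\ \ X_8(1,1,16),\ \ X_8(1,4,16),\ \ X_8(1,16,16).
\end{equation}

The two theorems use different conventions. For a {\it form} we test only integers $n\ge0$, as in \cite{K,KO}. For a {\it coset} we test all positive integers, some of which correspond to negative $n$; negative $n$ are also tested in \cite{CO,CR,HK}. The second requirement is stronger. For example, $\D(1,3,27)$ is regular but its coset is not (see \cite{K}). For $m=5$ and $m\ge7$, we do not classify the spinor regular forms under the first convention.

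The main point of the proofs is that a single integer missed by the spinor genus forces $ab$ and $ac$ to be norms from an imaginary quadratic field, and that such an integer survives Watson transformations at the unramified primes. Large $m$ are excluded by constructing a coset with smaller minimum in the same spinor genus. No machine computation is used outside the quoted classifications.

We write $\langle a,b,c\rangle$ for a diagonal lattice, $Q$ for its quadratic map and $B$ for the bilinear form with $B(v,v)=Q(v)$. The reflection in a vector $w$ is $\tau_w$, the spinor norm is $\theta$, and $O'$ is the kernel of $\theta$ on the rotation group $O^+$. The Hilbert symbol is $(\ ,\ )_p$, and $\square$ is the set of nonzero rational squares. For the general theory we refer to \cite{OM}.

\section{Preliminaries}

We define
$$
(k,r,h)=\begin{cases}
\big(2(m-2),\ |m-4|,\ 4k\big)&\text{if $m$ is odd},\\
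\big(m-2,\ (m-4)/2,\ 2k\big)&\text{if $m\equiv2\Mod4$},\\
\big((m-2)/2,\ (m-4)/4,\ k\big)&\text{if $m\equiv0\Mod4$}.
\end{cases}
$$
Then $\gcd(k,r)=1$ and $r\le k/2$. For $m=3,5,7,8$, this triple is $(2,1,8)$, $(6,1,24)$, $(10,3,40)$, $(3,1,3)$, respectively. Let $L=\z^3=\langle a,b,c\rangle$ with basis $e_1,e_2,e_3$, and put
$$
V=\q L,\quad d=abc,\quad s=a+b+c,\quad \br=(r,r,r),\quad X=X_m(a,b,c)=kL+\br .
$$
The form $\D_m(a,b,c)$ represents $n$ if and only if $X$ represents
$$
N=hn+r^2s.
$$
We keep this relation between $n$ and $N$ throughout. The minimum of $Q$ on $X$ is $r^2s$.

Let $X_p(N)$ be the set of $v\in X_p=kL_p+\br$ with $Q(v)=N$. A positive integer $N$ is {\it eligible} if $X_p(N)\neq\emptyset$ for every $p$. If $p\mid k$, then $Q(X_p)=r^2s+h\z_p$ by Hensel's lemma. Hence $N$ is eligible if and only if $N\equiv r^2s\Mod h$ and $L_p$ represents $N$ for every $p\nmid k$.

Let $\sigma=(\sigma_p)$ be a family of local rotations with $\sigma_pL_p=L_p$ for almost all $p$, and let $\sigma X$ be the coset with localizations $\sigma_pX_p$. The {\it spinor genus} $\spn(X)$ consists of the cosets isometric to some $\sigma X$ with $\sigma_p\in O'(V_p)$ for all $p$ (see \cite{CO}). An eligible integer is {\it unobstructed} if some coset in $\spn(X)$ represents it, and {\it obstructed} otherwise.

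The coset $X$ is {\it regular} if it represents all eligible integers, and {\it spinor regular} if it represents all unobstructed integers. The form $\D_m(a,b,c)$ is {\it regular} or {\it spinor regular} if the corresponding condition holds for all $N\ge r^2s$. In either sense, if spinor regularity holds and regularity fails, then there is an obstructed integer.

For a positive integer $N$, let $\delta=\delta(N)$ be the squarefree part of $Nd$, and let $E=\q(\sqrt{-\delta})$. For $u,v\in V_p$ with $Q(u)=Q(v)=N$, choose $\sigma\in O^+(V_p)$ with $\sigma u=v$, and define
$$
\ep_p(u,v)=(\theta(\sigma),-\delta)_p.
$$
The spinor norms of the rotations fixing $u$ are exactly the local norms from $E$, since $u^\perp$ has determinant $\delta$. Thus $\ep_p$ is well defined, and $\ep_p(u,w)=\ep_p(u,v)\ep_p(v,w)$. Taking $\sigma=\tau_{u+v}\tau_u$, we have
\begin{equation}\label{formula}
\ep_p(u,v)=(NQ(u+v),-\delta)_p\quad\text{if } Q(u+v)\ne0.
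\end{equation}
Suppose that $p\nmid 2\delta N$ and that $u,v$ lie in a common integral $\z_p$-lattice. Then one of $Q(v\pm u)$ is a unit, so
\begin{equation}\label{unit}
\ep_p(u,v)=1\quad\text{or}\quad\ep_p(-u,v)=1.
\end{equation}

The following criterion is standard (see \cite{CX,SP} for lattices and \cite{T} for cosets).

\begin{lem}\label{crit}
Let $N$ be eligible, and let $x\in V$ satisfy $Q(x)=N$. Then $N$ is unobstructed if and only if there are $x_p\in X_p(N)$, with $x_p=x$ for almost all $p$, such that $\prod_p\ep_p(x,x_p)=1$.
\end{lem}

\begin{proof}
Suppose that $y\in\sigma X$ and $Q(y)=N$, where $\sigma_p\in O'(V_p)$ for all $p$. Choose $\rho\in O^+(V)$ with $\rho x=y$, and put $x_p=\sigma_p^{-1}y$. Then $\ep_p(x,x_p)=(\theta(\rho),-\delta)_p$. The product is $1$ by Hilbert reciprocity, and we may replace $x_p$ by $x$ for almost all $p$.

Conversely, suppose that the product is $1$. By \cite[71:19a]{OM} there is a positive $t\in\q$ with $(t,-\delta)_p=\ep_p(x,x_p)$ for all $p$. By \cite[101:8]{OM} there is a $\rho\in O^+(V)$ with $\theta(\rho)=t$. Then $\ep_p(x_p,\rho x)=1$, so $\rho x\in\sigma_pX_p$ for some $\sigma_p\in O'(V_p)$. We may take $\sigma_p=1$ for almost all $p$, and then $\rho x\in\sigma X$.
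\end{proof}

In particular, if $N$ is obstructed, then $\ep_p(u,v)=1$ for all $p$ and all $u,v\in X_p(N)$. Therefore
\begin{equation}\label{rigid}
(\theta(\sigma),-\delta)_p=1\quad\text{whenever $\sigma\in O^+(V_p)$ and $\sigma X_p=X_p$.}
\end{equation}
With $\beta=b/a$, we will often use the rotation
$$
\rho_t(x_1,x_2,x_3)=\left(\frac{(1-\beta t^2)x_1-2\beta tx_2}{1+\beta t^2},\ \frac{2tx_1+(1-\beta t^2)x_2}{1+\beta t^2},\ x_3\right),
$$
which equals $\tau_{e_1+te_2}\tau_{e_1}$ and has spinor norm $1+\beta t^2$.

\begin{lem}\label{local}
Let $m\in\{3,5,7,8\}$, and let $N$ be obstructed.
\begin{enumerate}[(i)]
\item The integers $ab$, $ac$ and $bc$ are norms from $E$.
\item Each of $\langle a,b\rangle$, $\langle a,c\rangle$ and $\langle b,c\rangle$ represents $N$ over $\q$.
\item The space $V_p$ is anisotropic if and only if $(-1,-\delta)_p=-1$. For odd $p$, this means that $p\mid\delta$ and $p\equiv3\Mod4$.
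\item If $p\nmid2k$ and $p\mid\delta$, then $\ord_pa$, $\ord_pb$, $\ord_pc$ are distinct.
\item Assume that $m\ne8$. If $\delta\equiv1\Mod4$, then no coefficient is congruent to $2$ modulo $4$. If $\delta$ is even, then the $2$-adic orders of the coefficients are $0$, an odd number, and an even number at least $4$.
\item No prime $q\nmid2kd$ that is inert in $E$ divides $N$.
\end{enumerate}
\end{lem}

\begin{proof}
With at most one exception $p$, the set $X_p$ is preserved by every $\tau_{e_i}$. Let $p$ be a prime at which it is preserved. Then $ab$, $ac$, $bc$ are local norms by \eqref{rigid}. Take $u\in X_p(N)$ and an anisotropic $w\in u^\perp$. Since $\tau_{e_3}\tau_wu\in X_p(N)$, the number $cQ(w)$ is a local norm. Hence $u^\perp\simeq\langle c,c\delta\rangle$, and Witt cancellation gives $\langle a,b\rangle\simeq\langle N,c\delta\rangle$ over $\q_p$. Thus $(aN,bN)_p=1$. Hilbert reciprocity takes care of the exceptional prime, and (i) and (ii) follow. Now $V\simeq\langle c,c\delta,N\rangle$, and $cN\in ab\delta\,\square$ is a norm from $E$. This gives (iii).

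If $p\nmid2k$ and two coefficients have the same order, then $L_p$ has a rotation whose spinor norm is a nonsquare unit. So (iv) follows from \eqref{rigid}.

For (v), assume that $a$ is odd. If $t\in\z_2$ and $\beta t^2\in2\z_2$, then $\rho_t\equiv1\Mod2$, so $\rho_t$ preserves $X_2$. If $\ord_2b=1$, then $\theta(\rho_1)\equiv3\Mod4$, which is not a local norm when $\delta\equiv1\Mod4$. If $\ord_2b=0$ or $2$, then $\rho_2$ or $\rho_1$ has spinor norm congruent to $5$ modulo $8$, which is not a local norm when $\delta$ is even. The same applies to $c$. So if $\delta$ is even, then $s$ and $N$ are odd and $\ord_2d$ is odd. This proves (v).

For (vi), choose $u,v\in L_q$ with $Q(xu+yv)=xy$. If $q\mid N$, then $Nu+v$ and $(N/q)u+qv$ lie in $X_q(N)$. They differ by a rotation of spinor norm $q$, which is not a local norm.
\end{proof}

Two consequences will be used repeatedly. By (iv), an eligible $N$ is unobstructed if some prime not dividing $2kd$ has odd order in $N$. By (i) and primitivity, if $\delta=1$ or $3$, then $a,b,c$ themselves are norms from $E$.

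For the rest of this section, let $m\in\{3,5,8\}$. Then $r=1$, and $p\equiv\pm1\Mod k$ and $p^2\equiv1\Mod h$ for every prime $p\nmid2k$. We call such a prime {\it bad} if $L_p$ does not represent $\langle1,-1\rangle$. If $p$ is not bad, then $L_p$ represents all of $\z_p$.

Let $p$ be bad. Multiply the coefficients prime to $p$ by $p^2$, and divide the resulting triple by its greatest common divisor $p^j$. This defines the {\it Watson transformation} $\lambda_p$ on forms and on cosets. If $p\mid Q(x)$, then $p$ divides every coordinate of $x$ whose coefficient is prime to $p$. Dividing these coordinates by $\pm p\equiv1\Mod k$ identifies the representations of $p^jN$ by $X$ with those of $N$ by $\lambda_pX$, globally and at every prime. This identification preserves $\delta$ and all the symbols $\ep_\ell$. Part (ii) of the next lemma is modeled on \cite{CE,CO}.

\begin{lem}\label{descent}
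Let $m\in\{3,5,8\}$.
\begin{enumerate}[(i)]
\item Let $q\nmid2k$ be a prime that splits in $E$. If $N$ is obstructed, then so is $q^2N$. The converse holds if $q\nmid d$.
\item If $p$ is bad, then $\lambda_p$ preserves spinor regularity of forms and of cosets.
\item Let $N$ be obstructed, and let $p\nmid\delta$ be bad. Then $p^2\mid d$, and $\lambda_pX$ has an obstructed integer with the same $\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\ell\ne q$, multiplication by $\pm q\equiv1\Mod k$ maps $X_\ell(N)$ onto $X_\ell(q^2N)$. Since $\ep_q$ is trivial, (i) follows from Lemma \ref{crit}. Part (ii) follows from the identification above. For forms, note that $p^j$ times the minimum of $\lambda_pX$ is at least $s$.

In (iii), $V_p$ is isotropic by Lemma \ref{local}(iii), so $p^2\mid d$. If $p$ splits in $E$, then $p^{2-j}N$ is obstructed for $\lambda_pX$ by (i). Suppose that $p$ is inert. Then all coefficients have even order at $p$ by Lemma \ref{local}(i), so $j=2$ and $\ord_pN$ is even. If $p\mid N$, then $N/p^2$ is obstructed for $\lambda_pX$.

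Finally, suppose that $p\nmid N$. Let $L^\sharp\supset L$ be obtained by dividing by $p$ those $e_i$ with $p\mid Q(e_i)$. Then $X^\sharp=X+kL^\sharp$ is isometric to $\lambda_pX$ and agrees with $X$ away from $p$. Let $u\in X_p(N)$. Since $\ep_p(u,-u)=1$, \eqref{unit} gives $\ep_p(u,v)=1$ for all $v\in X^\sharp_p(N)$. Hence $N$ is obstructed for $X^\sharp$.
\end{proof}

As in \cite{KO}, a form or coset is {\it stable} if there is no bad prime $p$ with $p^2\mid d$. Applying $\lambda_p$ at such a prime decreases $d$, and transformations at different primes commute. So we reach a unique stable form or coset, which we call the {\it root}.

Note that the conditions $N\equiv s\Mod h$ and $N\in\delta d\,\square$, and the conclusions (i), (ii), (iii) and (v) of Lemma \ref{local}, pass from $(X,N)$ to $(\lambda_pX,p^jN)$ with the same $\delta$. Hence they hold for the root and a suitable $N$, even when the root has no obstructed integer.

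Finally, we recall some known genera. Write $[a,b,c,e,f,g]$ for the form $ax^2+by^2+cz^2+eyz+fzx+gxy$. By \cite{JP}, each of the following pairs is a full genus:
\begin{equation}\label{pairs}
\begin{array}{ll}
\langle1,1,16\rangle,\ [2,2,5,2,2,0];\qquad&\langle1,4,16\rangle,\ [4,4,5,0,4,0];\\[2pt]
\langle1,16,16\rangle,\ [4,9,9,2,4,4];&\langle1,3,36\rangle,\ \langle3,4,9\rangle.
\end{array}
\end{equation}
The second member of each pair is the only class in its spinor genus \cite[Table 1]{EH}. Hence the same is true of the first.

\section{Spinor regular ternary triangular forms}

Throughout this section $m=3$, so that $N=8n+s$. By \cite[Theorem 3.16]{KO}, the stable regular forms have coefficients
\begin{equation}\label{seventeen}
\begin{array}{l}
(1,1,c)\ \ \text{for } c=1,2,3,4,5,6,12,21,\qquad (1,2,c)\ \ \text{for } c=2,3,4,5,10,\\[2pt]
(1,3,4),\quad(1,3,10),\quad(1,4,6),\quad(2,2,3).
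\end{array}
\end{equation}
The following facts can be read off from the list of 49 forms in \cite[Theorem 4.10]{KO}.
\begin{enumerate}
\item[(R1)] If a prime $p\ge5$ divides the discriminant $d$ of a regular form, then $p\le7$, and $p$ divides the discriminant of its root, which is one of \eqref{seventeen}.
\item[(R2)] The regular forms with root $\D(1,3,4)$ are $\D(1,3,4)$ and $\D(1,3,12)$.
\end{enumerate}
Let
$$
\mathcal S=\{\D(1,1,8),\ \D(1,4,4),\ \D(1,3,36),\ \D(3,4,9)\}.
$$
The first two forms have no bad prime. The last two are anisotropic at $3$, and $\lambda_3$ sends both to $\D(1,3,12)$.

\begin{lem}\label{nobad}
If $\D(a,b,c)$ is spinor regular, has an obstructed integer and has no bad prime, then it is $\D(1,1,8)$ or $\D(1,4,4)$.
\end{lem}

\begin{proof}
Let $a\le b\le c$. Every $n\ge0$ that is not represented gives an obstructed $N$. By Lemma \ref{local}(iv), $\delta\in\{1,2\}$, and so $V_2$ is anisotropic. Since $Q(X_2)=s+8\z_2$, we have $8\nmid s$. Thus all obstructed integers have the same $2$-adic order and the same $\delta$. They are therefore of the form $tj^2$, with $t$ fixed and $j$ odd. Consequently, if $0\le n<n'$ and neither is represented, then
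\begin{equation}\label{gap3}
n'-n\ge\frac{t(j+1)}2>\frac{\sqrt{8n+s}}2,\qquad\text{where } 8n+s=tj^2.
\end{equation}
If $2\in\{a,b\}$, then $\delta=2$ and $c\ge16$ by Lemma \ref{local}(v). In each of the following cases, $n$ and $n'$ are not represented and \eqref{gap3} fails:
$$
\begin{array}{l|l||l|l}
\text{case}&n,n'&\text{case}&n,n'\\ \hline
a\ge3&1,2&(a,b)=(1,2)&11,14\\
a=2,\ b\ne3&1,3&(a,b)=(1,1),\ c>8&5,8\\
(a,b)=(2,3)&7,8&(a,b)=(1,4),\ c>9&8,9\\
a=1,\ b\ge5&2,4&&
\end{array}
$$
The case $(a,b)=(1,3)$ contradicts Lemma \ref{local}(i) if $\delta=1$, and (v) if $\delta=2$.

In the remaining cases $\delta=1$, so $c$ and $N$ are sums of two squares and $c\not\equiv2\Mod4$. If $b=1$, then $c\in\{1,4,5,8\}$, and $N\equiv c+2\Mod8$ forces $c=8$. If $b=4$, then $c\in\{4,5,8,9\}$. Since $n=2$ is not represented, we have $21+c\in c\,\square$, which forces $c=4$.
\end{proof}

\begin{lem}\label{lift3}
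Let $p$ be bad for a triangular form $\D$. If $\lambda_p\D$ is $\D(1,1,8)$ or $\D(1,4,4)$, then $\D$ is not spinor regular.
\end{lem}

\begin{proof}
Put $t=2$ in the first case and $t=1$ in the second. For some ordering $a,b,c$ of the coefficients of $\lambda_p\D$, either $\D=\D(a,p^2b,p^2c)$, or $\D=\D(a,b,p^2c)$ with $\left(\frac{-ab}p\right)=-1$. By Lemma \ref{local}(iv)--(vi), an obstructed integer of $\D$ prime to $p$ has the form $tj^2$, where $j$ is a product of primes congruent to $1$ modulo $4$. It suffices to find an unrepresented $n\ge0$ for which $N$ is eligible, prime to $p$, and not of this form.

First, let $\D=\D(a,p^2b,p^2c)$. Both $n=p$ and $n=2p$ give eligible integers $N\equiv a\Mod p$. If these were $tj^2$ and $tj'^2$, then $j'\ge j+4$, so $8p>8tj$. This is impossible because $tj^2>p^2$. If $p$ or $2p$ is represented, then it equals $aT_x$ with $p\mid x(x+1)$, whence $a(p-1)\le4$. So only the cases with $a=1$ and $p\le5$ remain, and they are settled as follows:
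$$
\begin{array}{c|cccc}
\D&(1,9,72)&(1,36,36)&(1,25,200)&(1,100,100)\\ \hline
n&18&9&5&5\\
N&226&145&266&241
\end{array}
$$

Next, let $\D=\D(a,b,p^2c)$. Then $N$ is eligible whenever $p\nmid 8n+a+b$. If $\{a,b\}=\{1,8\}$, take $n=4$. Here $p\ne41$, and $N=41+p^2$ is not a square. If $a=b=4$, take $n=3$. Here $N=32+p^2$ is a square only for $p=7$, when $j=9$ is not allowed.

If $(a,b)=(1,1)$ or $\{a,b\}=\{1,4\}$, then $p\equiv3\Mod4$. Define $n$ by $8n+a+b=tw$, where $w=77$ if $p=3$, $w=69$ if $p=7$, and $w=21$ if $p\ge11$. Since $n\le19<p^2c$ and $tw$ is not a sum of two squares, $n$ is not represented. Moreover $N=t(w+4p^2)$, and $w+4p^2$ is not a square.
\end{proof}

\begin{lem}\label{cand}
A spinor regular ternary triangular form $\D$ that has an obstructed integer belongs to $\mathcal S$.
\end{lem}

\begin{proof}
We use induction on $d$. Suppose that $\delta\mid2$. If $p$ were bad, then $\lambda_p\D\in\mathcal S$ by Lemma \ref{descent} and induction. Since $V_3$ is isotropic, this contradicts Lemma \ref{lift3}. So Lemma \ref{nobad} applies.

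Now suppose that an odd prime $p$ divides $\delta$. By Lemma \ref{local}(iv), $p$ is bad, $p^3\mid d$, and $p$ divides the discriminant of $\lambda_p\D$. By induction, $\lambda_p\D$ and the root of $\D$ are regular or belong to $\mathcal S$. We apply the conditions inherited by the root.

If $p\ge5$, then by (R1) the root has coefficients $(1,1,5)$, $(1,1,21)$, $(1,2,5)$, $(1,2,10)$ or $(1,3,10)$. In the first two cases, $N$ would be a sum of two squares congruent to $7$ modulo $8$. In the other cases $p=5$, and neither $2$ nor $3$ is a local norm at $5$. Therefore $\delta\in\{3,6\}$, and $3$ is the only odd prime at which $V$ is anisotropic. The possible roots are
$$
(1,1,12),\quad(2,2,3),\quad(1,4,6),\quad(1,1,3),\quad(1,1,6),\quad(1,3,4).
$$
In the first three cases, $N$ would be a sum of two squares congruent to $6$, $7$ or $3$ modulo $8$. In the last three, $\delta=3$ by Lemma \ref{local}(v). For $(1,1,3)$, $N$ would be a square congruent to $5$ modulo $8$. For $(1,1,6)$, the coefficient $6$ is not a norm from $\q(\sqrt{-3})$.

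Thus the root is $\D(1,3,4)$. By (R2), $\lambda_3\D$ has coefficients $(1,3,4)$, $(1,3,12)$, $(1,3,36)$ or $(3,4,9)$. The coefficients of $\D$ have distinct $3$-adic orders. So $\D$ is $\D(1,3,36)$, $\D(3,4,9)$ or one of the following forms:
{\small
$$
\begin{array}{c|cccccc}
\D&(1,27,36)&(4,9,27)&(1,3,108)&(1,27,324)&(1,12,27)&(4,27,81)\\ \hline
n&9&6&27&9&9&3\\
N&8\cdot17&8\cdot11&8\cdot41&8\cdot53&16\cdot7&8\cdot17
\end{array}
$$}%
In each column $n$ is not represented. The integer $N\equiv1\Mod3$ is eligible, and it is unobstructed by Lemma \ref{local}(iv). So these six forms are not spinor regular.
\end{proof}

For $i=3,4$, let $W_i$ be the set of positive integers all of whose prime factors are congruent to $1$ modulo $i$; in particular $1\in W_i$. The first two rows of the next proposition restate properties of two forms of Jones and Pall \cite{JP}.

\begin{prop}\label{four}
The coset of each form in $\mathcal S$ is the only class in its spinor genus. The eligible integers that it does not represent are exactly the following:
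$$
\begin{array}{l|l}
X_3(1,1,8)&2w^2,\quad w\in W_4,\\
X_3(1,4,4)&w^2,\quad w\in W_4,\\
X_3(1,3,36)&4^ew^2,\quad w\in W_3,\ e\ge2\text{ even},\\
X_3(3,4,9)&4^ew^2,\quad w\in W_3,\ e\ge3\text{ odd}.
\end{array}
$$
\end{prop}

\begin{proof}
In the first two cases, consider the lattice $\Lambda=X\cup2L$. The bases
$$
(2,0,0),\ (0,2,0),\ (1,1,1)\qquad\text{and}\qquad(2,0,0),\ (1,1,1),\ (1,1,-1)
$$
show that $\Lambda$ is $2\cdot[2,2,5,2,2,0]$ and $[4,9,9,2,4,4]$, respectively. Both globally and at $2$, the coset $X$ consists of the $v\in\Lambda$ with $4\nmid Q(v)$. If $\sigma_p\in O'(V_p)$ for all $p$, then $\sigma\Lambda\simeq\Lambda$ by \eqref{pairs}, and hence $\sigma X\simeq X$.

In the last two cases, \eqref{pairs} shows that every coset in $\spn(X)$ is isometric to some $2L+y$ with $y\in L$, all of whose values are divisible by $8$. A coordinate of $y$ with odd coefficient must be odd, since changing it from $0$ to $2$ changes $Q$ by $4$ modulo $8$. The two odd coefficients have sum congruent to $4$ modulo $8$, so the third coordinate is odd too. Hence $2L+y=X$.

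It remains to find the obstructed integers. In the first two cases they have the stated form by Lemma \ref{local}(iv)--(vi). Conversely, the integers $2$ and $1$, respectively, are eligible and less than $s$. So they are obstructed, and Lemma \ref{descent}(i) applies.

In the last two cases, Lemma \ref{local}(iii)--(v) gives $\delta=3$, so an obstructed $N$ is a square divisible by $8$. If $3\mid N$, then $N/3$ would be obstructed for $X_3(1,3,12)$ with $\delta=3$, contrary to Lemma \ref{local}(iv). Hence $N=4^ew^2$ with $e\ge2$ and $w\in W_3$, and by Lemma \ref{descent}(i) it suffices to consider $w=1$.

Since $\D(1,3,4)$ is regular, $x^2+3y^2+4z^2=4^e$ has a solution in odd integers. In any such solution, exactly one of $x,z$ is divisible by $3$. The integers $2^{e-1}\pm z$ are positive and coprime, and their product is $(x^2+3y^2)/4$. So each is a norm from $\q(\sqrt{-3})$, and neither is congruent to $2$ modulo $3$. If $3\mid z$, this forces $e$ to be odd. If $3\nmid z$, then they are congruent to $0$ and $2^e$ modulo $3$, and $e$ is even. Therefore $X_3(1,3,36)$ represents $4^e$ exactly when $e$ is odd, and $X_3(3,4,9)$ does so exactly when $e$ is even.
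\end{proof}

\begin{thm}\label{main1}
There are exactly $53$ spinor regular ternary triangular forms. They are the $49$ regular forms and
$$
\D(1,1,8),\quad\D(1,4,4),\quad\D(1,3,36),\quad\D(3,4,9).
$$
\end{thm}

\begin{proof}
Every regular form is spinor regular. By Proposition \ref{four}, the four forms are spinor regular and not regular. By Lemma \ref{cand}, there are no others.
\end{proof}

\section{Spinor regular ternary polygonal cosets}

In this section we work with cosets. Thus if $X$ is spinor regular, no positive integer less than $r^2s$ is unobstructed.

\begin{lem}\label{large}
Let $m\ge7$, and let $X=X_m(a,b,c)$ be spinor regular. Then either $m=7$ and $5\nmid ds$, or $m=8$ and $a\equiv b\equiv c\not\equiv0\Mod3$. If $m=7$, then $X$ represents $Q(y)$ for every $y\in L$ with odd coordinates and $Q(y)\equiv9s\Mod5$.
\end{lem}

\begin{proof}
Note that $k\notin\{1,2,4,6\}$. Let $p\mid k$, and let $\sigma\in O'(V_p)$ preserve $L_p$. Choose $y\in L$ congruent to $\sigma\br$ modulo $kL_p$, and to $\br$ modulo $kL_q$ for all $q\ne p$. Then $kL+y\in\spn(X)$. Every residue prime to $k$ has a representative of absolute value at most $r$, and if $k$ is odd, then every residue does. Comparing minima, we obtain:
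\begin{equation}\label{star}
\text{if $k$ is odd or $\gcd(y_1y_2y_3,k)=1$, then $y_i\equiv\pm r\Mod k$ for all $i$.}
\end{equation}
Let $e=\ord_pk$, and assume that $p\nmid a$.

If $p$ is odd and $e\ge2$, then $\sigma=\rho_{p^{e-1}}$ gives $y_2\equiv r(1+2p^{e-1})\Mod{p^e}$, contrary to \eqref{star}. If $p=2$ and $e\ge3$, then $\rho_{2^{e-2}}$ gives $y_2\equiv r(1+2^{e-1})\Mod{2^e}$. Its spinor norm is trivial unless $e=3$ and $b$ is odd. In that case we may assume that $c$ is odd as well, and we compose with the analogous rotation in the first and third coordinates. This makes the spinor norm trivial and does not change $y_2$. Again \eqref{star} fails.

Hence $k=pk'$ for an odd prime $p\nmid k'$. Suppose that $p\mid d$, say $p\mid b$. For $t\in\z_p$, we have $\rho_t\in O'(V_p)$ and $\rho_t\br\equiv(r,r(1+2t),r)\Mod p$. We contradict \eqref{star} by taking $y_2\equiv-r\Mod p$ if $k'\ge3$, $y_2\equiv2r\Mod p$ if $p\ge5$, and $y_2\equiv0\Mod 3$ if $k=3$. So $p\nmid d$.

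Two coefficients, say $a$ and $b$, have the same Legendre symbol modulo $p$. Then $\tau_{e_1}\tau_{e_2}\in O'(V_p)$, and \eqref{star} forces $k'\le2$. Thus $k=p$, or $k=2p$ with $p\ge5$. Every rotation of $L/pL$ is a product of reflections, so it lifts to $L_p$ with the same spinor norm.

Suppose that $p\mid s$. Then $\br$ is isotropic modulo $p$, and for each unit $t$ there is a rotation of spinor norm $t$ sending $\br$ to $t\br$ modulo $p$. If $p\ge7$, then $t=4$ contradicts \eqref{star}. If $p=5$, then the three Legendre symbols are not all equal, so $ac$ is a nonresidue. Taking $t=2$ and composing with $\tau_{e_1}\tau_{e_3}$ contradicts \eqref{star}. Therefore $k=3$, and $a\equiv b\equiv c\Mod3$.

Suppose that $p\nmid s$. The orthogonal complement of $\br$ modulo $p$ is a nondegenerate plane, which represents both square classes. Hence, by Witt's theorem, $\sigma\br$ can be any solution of $Q(y)\equiv r^2s\Mod p$. There are $p^2\pm p$ solutions, including the eight vectors $(\pm r,\pm r,\pm r)$. So there are more than eight, which excludes $k=p$. At most $3(p+1)$ solutions have a zero coordinate, and $p^2-p>3(p+1)+8$ for $p\ge7$. Therefore $k=10$, and the last assertion also follows.
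\end{proof}

\begin{lem}\label{hept}
Every spinor regular coset $X_7(a,b,c)$ is regular.
\end{lem}

\begin{proof}
By Lemma \ref{large}, if $y$ has odd coordinates and $n(y)=(Q(y)-9s)/40$ is an integer, then $\D_7(a,b,c)$ represents $n(y)$. In particular $n(y)\ge0$. Taking $y_i\in\{1,3\}$, we see that no nonempty subsum of $a+b+c$ is divisible by $5$. So we may assume that $a\equiv b\Mod5$, and that $c\equiv a$ or $2a\Mod5$.

In the first case, let $a$ be the smallest coefficient. Then $n(5,1,1)=(2a-b-c)/5\ge0$ gives $a=b=c=1$.

In the second case, let $a\le b$. Since $n(5,3,1)=(2a-c)/5<a$, it equals $cP$, where $P\in\{0,1,4,7,13,\dots\}$ is a value of $P_7$. Thus $2a=c(1+5P)$. If $P\ge4$, then
$$
n(5,3,9)=c(P+2)\quad\text{and}\quad n(5,3,11)=c(P+3)
$$
are less than $a$. So $P+2$ and $P+3$ are both values of $P_7$, which is impossible. Hence $c=2a$ or $a=3c$. In both cases $n(5,1,5)=(2a+2c-b)/5$ is at most $\min(a,c)$, so it equals $0$ or $\min(a,c)$.

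The remaining triples are
$$
(1,1,1),\quad(1,1,2),\quad(1,2,6),\quad(1,3,3),\quad(1,3,8).
$$
For each of them $sd\equiv3\Mod5$. An obstructed integer would have $\delta\equiv\pm2\Mod5$, and $\delta\mid10$ by Lemma \ref{local}(iv). But $\delta=2$ contradicts Lemma \ref{local}(v).
\end{proof}

We now turn to $m=5$ and $m=8$.

\begin{lem}\label{ram}
Let $m\in\{5,8\}$, let $X$ be spinor regular, and let $N$ be obstructed. If a prime $p\ge5$ divides $\delta$, then the coefficients have $p$-adic orders $0,1,2$. If $m=8$, then moreover $p\le7$.
\end{lem}

\begin{proof}
By Lemma \ref{local}(iv), we may assume that $0=\ord_pa<\ord_pb<\ord_pc$. Write $c=p^2c'$. Let $0<z<p$ be prime to $k$. For a suitable sign, the vector $x=(1,1,\pm z/p)$ lies in $X_\ell$ for all $\ell\ne p$, and
$$
N'=Q(x)=a+b+c'z^2<s.
$$
Suppose that $N'=ay^2$ for some $y\in\z_p$ such that $2y(y+1)$ is a unit square. Then $u=(y,0,0)\in X_p(N')$, and $N'Q(x+u)=2a^2y^3(y+1)$ is a square in $\q_p$. By \eqref{formula} and Lemma \ref{crit}, $N'$ is unobstructed, which is a contradiction.

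If $p\mid c'$, we may take $z=1$ and $y\equiv1\Mod p$. Hence $p\nmid c'$, and $c'\equiv a\gamma^2\Mod p$ for some $\gamma$ by Lemma \ref{local}(i). Now let $m=8$ and $p\ge11$. One of $z$ and $p-z$ is prime to $3$, so we may take $z\equiv\pm24/(7\gamma)$ and $y\equiv25/7\Mod p$. Then $2y(y+1)\equiv(40/7)^2\Mod p$, and we get the same contradiction.
\end{proof}

In particular, such a prime $p$ divides the discriminant of the root exactly once. By Lemma \ref{local}(iii), the bad primes of the root are the primes $q\ge7$ with $q\mid\delta$ and $q\equiv3\Mod4$.

\begin{lem}\label{lift58}
Let $X_0$ be one of the cosets \eqref{five}, and let $p\ge5$ be a prime not dividing its discriminant. If $p$ is bad for $X$ and $\lambda_pX=X_0$, then $X$ is not spinor regular.
\end{lem}

\begin{proof}
The coset $X$ is obtained by multiplying one or two coefficients of $X_0$ by $p^2$. It lies in a coset $X^\sharp\simeq X_0$ that agrees with it away from $p$. By \eqref{unit} and Lemma \ref{crit}, an integer prime to $p$ that is represented by both $X_0$ and $L_p$ is unobstructed for $X$.

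Now $X_5(1,4,4)$ represents $9$, the three cosets with $m=8$ represent $36$, and $X_5(1,7,49)$ represents $81$. These squares are less than $s$ and are represented by $L_p$, with two exceptions. The first is $X=X_5(25,7,49)$, where we use $57$ instead. The second is $X=X_5(p^2,7,49p^2)$ with $\left(\frac7p\right)=-1$. In this case choose
$$
N\equiv57\Mod{168},\qquad N\equiv7\Mod p,\qquad 0<N<168p<s.
$$
Then $N$ is eligible and is not a square. By Lemma \ref{local}(iii)--(v), an obstructed integer has $\delta=7$ and so is a square. Hence $N$ is unobstructed.
\end{proof}

Let $m\in\{5,8\}$, and let $X$ be spinor regular with an obstructed integer. By Lemma \ref{descent}, we may apply $\lambda_p$ at bad primes $p\nmid\delta$ until none is left. If the result is one of \eqref{five}, then no step was taken, by Lemma \ref{lift58}. So in the next three proofs {\it we assume that every bad prime of $X$ divides $\delta$}.

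\begin{lem}\label{oct}
A spinor regular coset $X=X_8(a,b,c)$ with an obstructed integer is $X_8(1,1,16)$, $X_8(1,4,16)$ or $X_8(1,16,16)$.
\end{lem}

\begin{proof}
Let $Y$ be the root, and let $s_Y$ be its minimum. By Lemma \ref{large}, the coefficients of $Y$ are congruent to each other and nonzero modulo $3$, and the same holds for $X$. Since $V_3$ is isotropic, Lemma \ref{local}(iii) shows that $3\nmid\delta$, and that no integer of $3$-adic order $1$ is obstructed for $X$ or $Y$. By Lemma \ref{ram}, $\delta\mid70$.

Suppose that $7\mid\delta$. Then $7$ is the only bad prime of $Y$, and $Y$ has no obstructed integer by Lemma \ref{local}(iii) and (iv). The integers $3,9,15,45$ cover the odd classes modulo $8$, so one of them is eligible for $Y$, and $s_Y\le45$. If $s_Y>15$, then all odd values of the diagonal form of $Y$ are congruent to $5$ modulo $8$. Each coefficient is then congruent to $0$ or $5$ modulo $8$. The one divisible by $7$ is prime to $3$, so it is at least $56$, a contradiction. Hence $s_Y\le15$, and $Y=X_8(A,7,B)$ with $A,B\in\{1,4\}$. So $\delta\mid14$, and we may write $X=X_8(A,7,49B)$. But then $15<s$ is unobstructed for $X$, a contradiction.

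Thus $\delta\mid10$, and $Y$ has no bad prime. One of $3,15,21,33$ is eligible for $Y$, so $s_Y\le33$. In particular, the coefficients of $X$ have $2$-adic order at most $4$.

Label two coefficients so that $\beta=b/a\in\z_2$. The rotation $\rho_t$ preserves $X_2=L_2$ if $2t\in\z_2$ and $\beta t^2\in2\z_2$. With $t\in\{2,1,\frac12\}$, we obtain a spinor norm congruent to $5$ modulo $8$ if $\ord_2\beta\in\{0,2,4\}$, and one congruent to $3$ modulo $4$ if $\ord_2\beta\in\{1,3\}$. The first case occurs for some pair, so $\delta\in\{1,5\}$ by \eqref{rigid}. Therefore the second case never occurs.

Suppose that no coefficient is divisible by $16$. Then the coefficients are $4^{f_i}u_i$, with $f_i\in\{0,1\}$ and $u_i$ odd, and the $u_i$ are congruent modulo $4$ by Lemma \ref{local}(i). The vector $v=\sum2^{1-f_i}e_i$ satisfies $Q(v)=4(u_1+u_2+u_3)$ and $B(v,L)\subset2\z$. So $\tau_v\tau_{e_1}$ preserves $L_2$ and has spinor norm $u_1(u_1+u_2+u_3)\equiv3\Mod4$, contrary to \eqref{rigid}.

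Hence $16$ is a coefficient of $Y$, and the other two lie in $\{1,4,7,13,16\}$. None is divisible by $5$, so $\delta=1$ and $X=Y$. The coefficient $7$ is not a norm from $E$. If $13$ were a coefficient, then $21<s$ would be unobstructed. The lemma follows.
\end{proof}

For $m=5$ we have $N=24n+s$, and the values of $P_5$ are $0,1,2,5,7,12,15,22,\dots$. Table \ref{miss} lists some integers not represented by $aP_5(x)+bP_5(y)$, where $a\le b$. If $c\ge b$, then $\D_5(a,b,c)$ does not represent the entries less than $c$.

\begin{table}[ht]
\caption{Some integers not of the form $aP_5(x)+bP_5(y)$}\label{miss}
\begin{tabular}{|l|l||l|l|}
\hline
$(a,b)$&integers&$(a,b)$&integers\\ \hline
$(1,1)$&$11,18,21$&$(2,3)$&$1,9,11,12$\\
$(1,2)$&$8,13,18,20$&$(2,2)$, $(2,4)$, $(2,6)$&$1,3$\\
$(1,3)$&$9,14,19,24$&$(2,5)$&$1,3,6,8$\\
$(1,4)$&$3,14,17,18$&$a=2$, $b\ge7$&$1,3,5,6$\\
$a=1$, $b\ge5$&$3,4$&$a\ge3$&$1,2$\\ \hline
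\end{tabular}
\end{table}

\begin{lem}\label{pent1}
A spinor regular coset $X_5(a,b,c)$ that has an obstructed integer with $\delta\mid6$ is $X_5(1,4,4)$.
\end{lem}

\begin{proof}
Let $a\le b\le c$. There is no bad prime, so every unrepresented $n\ge0$ gives an obstructed $N$ with $\delta(N)\mid6$. By Lemma \ref{local}, $3\mid\delta(N)$ if and only if $V_3$ is anisotropic. Also $2\mid\delta(N)$ if and only if exactly one coefficient is odd and $\ord_2d$ is odd. Hence all obstructed integers have the form $tj^2$ with the same squarefree $t$. They are congruent modulo $8$, so the parity of $j$ is fixed. If $0\le n<n'$ and neither is represented, then $24(n'-n)\ge t(4j+4)\ge4\sqrt N+4$. That is,
\begin{equation}\label{gap5}
24n+s\le\big(6(n'-n)-1\big)^2.
\end{equation}
By Table \ref{miss}, this excludes $a\ge3$, and also $a=1$ with $b\ge5$.

Suppose that $2\in\{a,b\}$. By Lemma \ref{local}(i) and (v), $\delta$ is even, and the other two coefficients are an odd number and a multiple of $16$. If $a=2$, then $b=3$, $b=5$ or $b\ge7$, and the pairs $(11,12)$, $(6,8)$ and $(5,6)$ violate \eqref{gap5}. If $(a,b)=(1,2)$, then the pair $(18,20)$ forces $c=16$. But then $n=8$ gives the prime $N=211$, which is unobstructed.

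Thus $a=1$ and $b\in\{1,3,4\}$, and $\delta\in\{1,3\}$ by Lemma \ref{local}(v).

Let $b=1$. The pair $(18,21)$ gives $c\le21$. An obstructed $N$ is a sum of two squares, lies in $\delta c\,\square$, and is congruent to $c+2$ modulo $24$. If $\delta=1$, then $c$ is a sum of two squares with $c\not\equiv2\Mod4$, and the congruence modulo $8$ gives $c\in\{8,16\}$. If $\delta=3$, then $3c$ is a sum of two squares and $c$ is a norm from $\q(\sqrt{-3})$, so $c\in\{3,12\}$. However, twice a square is not congruent to $10$, and a square is not congruent to $18$, $5$ or $14$, modulo $24$.

Let $b=3$. Then $\delta=3$, so $c$ is a norm from $\q(\sqrt{-3})$, $N\in c\,\square$ and $N\equiv c+4\Mod{24}$. Reduction modulo $3$ gives $9\mid c$, and reduction modulo $8$ gives $4\mid c$. So $n=9,14,19,24$ are not represented. They yield four distinct squares in arithmetic progression, contrary to a theorem of Fermat.

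Let $b=4$. The pair $(17,18)$ gives $c\le18$. Since $n=3$ is not represented, $77+c$ is obstructed and is a sum of two squares. So it is one of $81,82,85,89,90$. Only $81$ is compatible with Lemma \ref{local}(iv), and $c=4$.
\end{proof}

\begin{lem}\label{pent2}
A spinor regular coset $X$ with $m=5$ that has an obstructed integer with $\delta\nmid6$ is $X_5(1,7,49)$.
\end{lem}

\begin{proof}
In this proof $a\le b\le c$, $d$ and $s$ refer to the root $Y$ of $X$. Each prime $p\ge5$ dividing $\delta$ divides $d$, so $Y\ne X_5(1,4,4)$. By Lemma \ref{local}(iv) and Lemma \ref{pent1}, $Y$ has no obstructed integer, and hence it is regular. Let $T\subset\{7,11,19,23,31,43,47,\dots\}$ be its set of bad primes, and let $t=|T|$. Every positive $N\equiv s\Mod{24}$ that $Y$ does not represent is divisible by a prime in $T$.

We first show that $t\le1$. Let $J$ be the greatest number of consecutive terms of this progression each of which is divisible by a prime in $T$. Kanold \cite{Kan} proved that any $2^t$ consecutive integers include one that is prime to $t$ given primes. So $J<2^t$. If $t\le6$, then $J\le t$, since each prime in $T$ divides at most one of seven consecutive terms. The terms with $0<N<s$ and those with $0<n<a$ show that
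$$
s\le24(J+1),\qquad a\le J+1,\qquad \prod_{q\in T}q\le d\le(s/3)^3\le512(J+1)^3.
$$
Now $7\cdot11\cdot19\cdot23\cdot31\cdot43\cdot47>512\cdot8^7$, and each further prime exceeds $8$. This excludes $t\ge7$. The inequality $7\cdot11\cdot19\cdot23\cdot31>512\cdot7^3$ excludes $t=5,6$. Hence $a\le5$, and the primes in $T$ divide $bc$. If $t=4$, then $bc\ge33649$, although $s\le120$. If $t=3$, then $s\ge1+19+77>96$. If $t=2$, then $s\le72<77$, so $b,c\ge7$. Then at least three of $n=1,\dots,6$ are not represented, whereas each prime in $T$ accounts for at most one. So $t\le1$.

If $T=\{q\}$, then all unrepresented $n\ge0$ are congruent modulo $q$. If $T=\emptyset$, there are none. Since $c\ge5$, Table \ref{miss} shows that $(a,b)$ is $(1,1)$, $(1,2)$, $(1,3)$, $(1,4)$ or $(2,3)$. Each prime $p\ge5$ dividing $\delta$ then divides $c$, and $ab$ is a square modulo $p$ by Lemma \ref{local}(i).

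If $T=\emptyset$, then $a=1$, $b\le3$, $c\le11$ and $p=5$. So $b=1$, $c\in\{5,10\}$ and $\delta=5$. Then $N\in\square$ and $N\equiv7\Mod8$, or $N\in2\square$ and $N\equiv4\Mod8$. Both are impossible.

Let $T=\{q\}$. For the five pairs above, Table \ref{miss} gives $c\le21,13,14,17,9$, respectively, and it also excludes $(1,1,19)$. As $ab$ is a square modulo $q$, only the following triples remain. The values of $\delta$ are given by Lemma \ref{local}(iii) and (v).
$$
\begin{array}{c|c|c|c||c|c|c|c}
Y&\delta&N\in&N\bmod24&Y&\delta&N\in&N\bmod24\\ \hline
(1,1,7)&7&\square&9&(1,1,21)&21&\square&23\\
(1,4,7)&7&\square&12&(1,4,14)&7&2\square&19\\
(1,4,11)&11&\square&16&(1,2,7)&7&2\square&10\\
(1,1,11)&11&\square&13&(1,3,11)&11&3\square&15\\
(1,1,14)&7&2\square&16&&&&
\end{array}
$$
The two conditions on $N$ are compatible only for $(1,1,7)$, $(1,4,7)$ and $(1,4,11)$. By Lemma \ref{ram}, $X$ has coefficients $(1,7,49)$ or
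$$
(4,7,49),\quad(1,7,196),\quad(4,11,121),\quad(1,11,484).
$$
These four cosets do not represent $204$, $60$, $280$ and $280$, respectively. These integers are eligible, and they are unobstructed by Lemma \ref{local}(iv). This proves the lemma.
\end{proof}

\begin{prop}\label{fiveok}
The five cosets \eqref{five} are spinor regular but not regular.
\end{prop}

\begin{proof}
The coset $X_5(1,4,4)$ does not represent the eligible integer $81$, and the other four do not represent the eligible integer $9$. In all five cases the coefficients are congruent to $1$ modulo $3$. So the nonzero isotropic vectors of $L/3L$ are $(\pm1,\pm1,\pm1)$, and sign changes permute them transitively.

If $m=8$, then by \eqref{pairs} each coset in $\spn(X)$ is isometric to $3L+y$ for such a vector $y$, and hence to $X$. For $X_5(1,4,4)$, the same argument applies with the lattice $\Lambda$ of Proposition \ref{four}, which determines the coset at $2$.

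Now let $X=X_5(1,7,49)$. Put $\omega=(1+\sqrt{-7})/2$ and $\mathcal O=\z[\omega]$, so that $\omega\bar\omega=2$. Identify $V$ with $\q\perp\q(\sqrt{-7})$, where $Q(x,\alpha)=x^2+\alpha\bar\alpha$, and let
$$
K=\z\perp\z[\sqrt{-7}]\simeq\langle1,1,7\rangle,\qquad K'=\z\perp\omega\mathcal O\simeq[1,2,4,2,0,0].
$$
The genus of $K$ consists of these two classes \cite{Kap}, and $K_p=K'_p$ for odd $p$. We identify $L$ with $\{(x,\alpha)\in K:\sqrt{-7}\mid\alpha\}$. Then $X_2$ is the set of characteristic vectors of $K_2$, that is, the $v$ with $B(v,w)\equiv Q(w)\Mod2$ for all $w\in K_2$.

After a global rotation, any coset in $\spn(X)$ has the form $\sigma X$, where $\sigma K$ is $K$ or $K'$, and all $\theta(\sigma_p)$ are equal to one positive rational number $t$. For $p\nmid14$, the rotation $\sigma_p$ preserves the unimodular lattice $K_p$, so $(t,-7)_p=1$. Since $-7$ is a square in $\q_2$, reciprocity gives $(t,-7)_7=1$.

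Write $\alpha=y+z\sqrt{-7}$. The group $O(K_7)$ acts on the plane of pairs $(x,y)$ modulo $7$, with the form $x^2+y^2$. The lines on which this form takes square values make up two orthogonal pairs, namely the two axes and the two diagonals. Let $\tau_w\in O(K_7)$ with $w$ primitive. If $Q(w)$ is a unit, then $\tau_w$ preserves the pair of axes exactly when $w$ lies on one of the four lines, that is, when $Q(w)$ is a square. Otherwise $Q(w)$ is $7$ times a unit square, and $\tau_w$ acts trivially on the plane. In both cases $\tau_w$ interchanges the two pairs exactly when $(Q(w),-7)_7=-1$. Since reflections generate $O(K_7)$ \cite[92:4]{OM}, $\sigma_7$ preserves the pair of axes.

Hence every $v=(x,\alpha)\in\sigma X$ satisfies
\begin{equation}\label{props}
7\mid x\ \text{ or }\ \sqrt{-7}\mid\alpha,\qquad v\notin3K_3,\qquad 3\mid Q(v).
\end{equation}
If $\sigma K=K$, then $x,y,z$ are odd. If $\sigma K=K'$, then $x$ is odd and $\alpha\in2\omega\mathcal O$, and $\alpha\ne0$ by \eqref{props}. In this case write $\alpha=2\omega^i\bar\omega^j\alpha_0$, with $i\ge1$ and $\alpha_0$ prime to $2$, and replace $\alpha$ by $2\omega^{i+j}\alpha_0=y+z\sqrt{-7}$. This preserves $Q(v)$ and \eqref{props}. The element $\omega^{i+j}\alpha_0$ is divisible by $\omega$ but not by $\bar\omega$, so it is not in $\z+2\mathcal O=\z[\sqrt{-7}]$. Thus $y$ and $z$ are odd.

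In both cases $Q(v)=x^2+y^2+7z^2$ with $x,y,z$ odd. By \eqref{props}, $7\mid xy$ and $3\nmid xyz$. Therefore $X$ represents $Q(v)$.
\end{proof}

\begin{table}[ht]
\caption{Cosets $X_m(a,b,c)$ that are spinor regular but not regular}\label{final}
\begin{tabular}{|c|l|}
\hline
$m$&$(a,b,c)$\\ \hline
$3$ and $6$&$(1,1,8)$,\ \ $(1,4,4)$,\ \ $(1,3,36)$,\ \ $(3,4,9)$\\
$4$&$(3,4,9)$,\ \ $(4,9,12)$,\ \ $(9,16,48)$\\
$5$&$(1,4,4)$,\ \ $(1,7,49)$\\
$8$&$(1,1,16)$,\ \ $(1,4,16)$,\ \ $(1,16,16)$\\ \hline
\end{tabular}
\end{table}

\begin{thm}\label{main2}
No coset $X_m(a,b,c)$ with $m\ge9$ is spinor regular. There are exactly $16$ cosets $X_m(a,b,c)$ with $m\ge3$ that are spinor regular but not regular, and they are listed in Table \ref{final}.
\end{thm}

\begin{proof}
The first assertion is Lemma \ref{large}. The case $m=3$ follows from Lemma \ref{cand} and Proposition \ref{four}. The coset $X_3(a,b,c)$ is the union of the eight images of $X_6(a,b,c)$ under sign changes, and they all agree at the odd primes. So these two cosets represent the same integers, have the same eligible integers, and have the same unobstructed integers. This settles $m=6$.

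For $m=4$ the coset is the lattice $\langle a,b,c\rangle$, and the three entries are the diagonal forms among the 29 reduced forms in \cite[Theorem 1.1 and Table 1]{EH}. The case $m=7$ is Lemma \ref{hept}. The cases $m=5$ and $m=8$ follow from Lemmas \ref{oct}, \ref{pent1} and \ref{pent2} and Proposition \ref{fiveok}.
\end{proof}

\end{document}
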